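\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rtil}{\widetilde{\mathbb R}}
\newcommand{\sint}[1]{\langle#1\rangle}

\begin{document}

\title[Generalized smooth functions form a category]
{A short proof that generalized smooth functions form a category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano, Kunzinger and Vernaeve proved that generalized smooth functions
between arbitrary sets of generalized points form a subcategory of the
category of topological spaces. We give a short, self-contained proof, valid
for every gauge. If the gradient of a representing function is declared
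infinite outside its domain, a single estimate controls the domain, gives
independence of representatives and yields sharp continuity.
\end{abstract}
\maketitle

\section{Introduction}

A Colombeau generalized function (\cite{C,GKOS}) is represented by a net
$(u_\eps)$ of smooth functions and acts on generalized points by
$[x_\eps]\mapsto[u_\eps(x_\eps)]$. Vernaeve (\cite{V}) used this action to
define generalized functions on arbitrary sets of generalized points.
Giordano, Kunzinger and Vernaeve (\cite{GKV15}) then introduced generalized
smooth functions (GSF), whose representing functions $u_\eps$ may have domains
varying with $\eps$. Their main theorem states that GSF form a subcategory of
the category of topological spaces. This comprises three assertions: the
action on points is well defined, it is sharply continuous, and composites of
GSF are GSF. The theorem was extended to arbitrary gauges in \cite{GKV24} and
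remains a basic tool of the theory (see e.g.\ \cite{IAG}).

The proof in \cite{GKV15} has three preparatory steps. Membership in a
strongly internal set is first characterized by a lower bound on the distance
to the complement. With this criterion, cut-off functions are used to obtain
globally defined representatives. Their derivatives are then bounded by a
lemma on decreasing sequences of internal sets, which goes back to
\cite[Lemma~3.3]{V} and relies on two structure results from \cite{OV}. The
simplest proof known to us, that of \cite{GKV24}, bounds the derivatives
directly near one point. It still needs the distance criterion, with a
diagonal argument of its own, and it proves independence of representatives
and the Lipschitz property by separate mean value arguments.

In this note the domains receive no separate treatment. We assign the size
$+\infty$ to the gradient of $u_\eps$ wherever $u_\eps$ is undefined. A ball on
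which this quantity is bounded then lies in the domain automatically. One
diagonal argument provides such balls, and one use of the mean value
inequality gives both well-definedness and continuity. The distance criterion,
the cut-offs and the theory of internal sets all drop out.

The tools that remain are known. The diagonal argument is the usual substitute
for the spilling principles of nonstandard analysis, as in
\cite{OV,V,GKV15,GKV24}. For globally defined nets, the passage from a local
gradient bound to independence of representatives and the chain rule argument
for composites are in \cite[Sec.~3]{V}. Composing nets on the preimage of the
second domain follows \cite{GKV24}. What we add is the observation that the
conditions on the domain and on the gradient are a single growth condition,
which makes the preparatory results unnecessary.

\section{Basic notions}

This section contains only definitions, taken from \cite{GKV15,GKV24}. Nets
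are indexed by $\eps\in(0,1]$, and $\forall^0\eps$ stands for ``for all
sufficiently small $\eps$''. Only such $\eps$ matter, so we allow nets that are
defined only for $\eps$ small. Fix a \emph{gauge}, i.e.\ a net
$\rho_\eps\in(0,1]$ with $\rho_\eps\to0$ as $\eps\to0^+$. The setting of
\cite{GKV15} is $\rho_\eps=\eps$.

A net $(x_\eps)$ in $\R^n$, or in $[0,+\infty]$, is \emph{moderate},
respectively \emph{negligible}, if
\[
\exists m\in\N\ \forall^0\eps:\ |x_\eps|\le\rho_\eps^{-m},
\qquad\text{respectively}\qquad
\forall m\in\N\ \forall^0\eps:\ |x_\eps|\le\rho_\eps^{m}.
\]
Since $\rho_\eps\to0$, the moderate real nets form an algebra containing the
constants. The space $\Rtil^n$ of \emph{generalized points} consists of the
classes $[x_\eps]$ of moderate nets in $\R^n$ modulo negligible ones. We put
$|[x_\eps]|:=[|x_\eps|]\in\Rtil$. In the ring $\Rtil$, the relation
$[a_\eps]\le[b_\eps]$ means that $a_\eps\le b_\eps+\nu_\eps$ for some negligible
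net $(\nu_\eps)$ and $\eps$ small.

The \emph{sharp topology} has at $x\in\Rtil^n$ the neighborhood base
\[
U_m(x):=\{y\in\Rtil^n\mid|y-x|\le[\rho_\eps^m]\}\qquad(m\in\N).
\]
Balls of arbitrary positive invertible radius give the same topology: such a
radius has a moderate inverse, so it dominates some $[\rho_\eps^m]$. A map
$f:X\to\Rtil^d$, $X\subseteq\Rtil^n$, is \emph{locally Lipschitz} if each
$x\in X$ has a sharp neighborhood in $X$ on which $|f(y)-f(z)|\le L|y-z|$ for
some $L\in\Rtil$.

For a net of sets $\Omega_\eps\subseteq\R^n$, the \emph{strongly internal set}
$\sint{\Omega_\eps}$ consists of the points of $\Rtil^n$ all of whose
representatives $(x_\eps)$ satisfy $x_\eps\in\Omega_\eps$ for $\eps$ small.

\begin{defn}\label{def:gsf}
Let $X\subseteq\Rtil^n$ and $Y\subseteq\Rtil^d$ be arbitrary subsets. A net
$u_\eps\in\mathcal C^\infty(\Omega_\eps,\R^d)$, with $\Omega_\eps\subseteq\R^n$
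open, \emph{defines a generalized smooth map $X\to Y$} if every representative
$(x_\eps)$ of every point of $X$ has the following properties:
\begin{enumerate}
\item[(i)] $x_\eps\in\Omega_\eps$ for $\eps$ small (that is,
$X\subseteq\sint{\Omega_\eps}$);
\item[(ii)] $(\partial^\alpha u_\eps(x_\eps))$ is moderate for all
$\alpha\in\N^n$;
\item[(iii)] $[u_\eps(x_\eps)]\in Y$.
\end{enumerate}
A \emph{generalized smooth function} $X\to Y$ is a map
$[x_\eps]\mapsto[u_\eps(x_\eps)]$ obtained from such a net.
\end{defn}

Independence of the representative $(x_\eps)$ is not assumed here. It is part
of the next theorem.

\section{A Lipschitz estimate on strongly internal sets}

\begin{thm}\label{thm:lip}
If $(u_\eps)$ defines a generalized smooth map $X\to Y$, then
$f([x_\eps]):=[u_\eps(x_\eps)]$ is a well-defined map $X\to Y$. It is locally
Lipschitz and sharply continuous.
\end{thm}

\begin{proof}
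Define $h_\eps:\R^n\to[0,+\infty]$ by
\[
h_\eps(p):=
\begin{cases}
\sum_{j=1}^n|\partial_ju_\eps(p)|&\text{if }p\in\Omega_\eps,\\
+\infty&\text{if }p\notin\Omega_\eps,
\end{cases}
\]
and fix $x=[x_\eps]\in X$. By (i) and (ii) of Def.~\ref{def:gsf},
\begin{equation}\label{eq:mod}
(h_\eps(x'_\eps))\text{ is moderate for every representative }(x'_\eps)
\text{ of }x.
\end{equation}
Put $B_{k,\eps}:=\{p\in\R^n\mid|p-x_\eps|\le\rho_\eps^k\}$. We claim that
\begin{equation}\label{eq:ball}
\exists N\in\N\ \forall^0\eps:\quad h_\eps\le\rho_\eps^{-N}\text{ on }B_{N,\eps}.
\end{equation}
If not, there are a strictly decreasing sequence $\eps_k\to0$ and points
$p_k\in B_{k,\eps_k}$ with $h_{\eps_k}(p_k)>\rho_{\eps_k}^{-k}$. Set
$x'_{\eps_k}:=p_k$, and $x'_\eps:=x_\eps$ for all other $\eps$. For each $m$ we
then have
\[
|x'_\eps-x_\eps|\le\rho_\eps^m\quad(\eps\le\eps_m),
\qquad
h_{\eps_k}(x'_{\eps_k})>\rho_{\eps_k}^{-m}\quad(k\ge m).
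\]
So $(x'_\eps)$ represents $x$ and violates \eqref{eq:mod}. This proves
\eqref{eq:ball}.

For $\eps$ small, $h_\eps$ is thus finite on the convex set $B_{N,\eps}$. This
set therefore lies in $\Omega_\eps$, and the mean value inequality gives
\begin{equation}\label{eq:lip}
\forall^0\eps\ \forall p,q\in B_{N,\eps}:\quad
|u_\eps(p)-u_\eps(q)|\le\rho_\eps^{-N}|p-q|.
\end{equation}
Let $(y_\eps)$, $(z_\eps)$ be any representatives of points
$y,z\in X\cap U_{N+1}(x)$. For $\eps$ small they lie within
$2\rho_\eps^{N+1}\le\rho_\eps^N$ of $x_\eps$, so \eqref{eq:lip} applies to
$p=y_\eps$, $q=z_\eps$. For $y=z=x$ its right-hand side is negligible. Hence
$f(x)$ is well defined, for every $x\in X$. For general $y$, $z$ we obtain
\[
|f(y)-f(z)|\le[\rho_\eps^{-N}]\,|y-z|.
\]
In particular, $f$ maps $X\cap U_{N+m}(x)$ into $U_m(f(x))$ for all $m\ge1$, so
it is continuous at $x$.
\end{proof}

\begin{rem}
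Each net $(\partial^\alpha u_\eps)$ defines a generalized smooth map
$X\to\Rtil^d$, so the theorem also covers the maps
$[x_\eps]\mapsto[\partial^\alpha u_\eps(x_\eps)]$. The lower bound on the
distance from $x_\eps$ to $\R^n\setminus\Omega_\eps$, which is an input to the
earlier proofs, is here a by-product of \eqref{eq:ball}.
\end{rem}

The following example, which is not needed below, explains the value $+\infty$.

\begin{example}
Let $\delta_\eps:=e^{-1/\rho_\eps}$, a negligible net, and
$u_\eps(p):=\varphi(p/\delta_\eps)$, where $\varphi=0$ near $0$ and
$\varphi(2)=1$. The representatives $(0)$ and $(2\delta_\eps)$ of $0\in\Rtil$
give the values $0$ and $1$, so no value at $0$ is defined. If $\varphi$ is
smooth on $\R$, then $h_\eps\ge1/(2\delta_\eps)$ somewhere in $[0,2\delta_\eps]$.
If $\varphi$ is the characteristic function of $(1,\infty)$ on the domain
$\R\setminus\{1\}$, then $u_\eps'=0$ wherever it exists, but
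$h_\eps(\delta_\eps)=+\infty$. Thus a hole in the domain has the same effect as
a steep slope, and \eqref{eq:mod} excludes both.
\end{example}

\section{The category of generalized smooth functions}

Since Def.~\ref{def:gsf} refers to all representatives, the output of one net
can be inserted into another without any further estimate.

\begin{thm}[\cite{GKV15,GKV24}]\label{thm:cat}
The subsets of the spaces $\Rtil^n$, each with the induced sharp topology, and
the GSF between them form a subcategory of the category of topological spaces.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:lip}, GSF are continuous maps. The identity of
$X\subseteq\Rtil^n$ is defined by the constant net $\mathrm{id}_{\R^n}$. It
remains to prove closure under composition.

Let $X\subseteq\Rtil^n$, $Y\subseteq\Rtil^d$, $Z\subseteq\Rtil^r$, and let
$f:X\to Y$ and $g:Y\to Z$ be defined by
$u_\eps\in\mathcal C^\infty(\Omega_\eps,\R^d)$ and
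$v_\eps\in\mathcal C^\infty(\Omega'_\eps,\R^r)$. We check Def.~\ref{def:gsf} for
the functions $v_\eps\circ u_\eps$ on the open sets
$W_\eps:=u_\eps^{-1}(\Omega'_\eps)$. Let $(x_\eps)$ be any representative of a
point $x\in X$. Then $y_\eps:=u_\eps(x_\eps)$ is defined for $\eps$ small and
represents $f(x)\in Y$. Hence $y_\eps\in\Omega'_\eps$, i.e.\ $x_\eps\in W_\eps$,
for $\eps$ small, and $[v_\eps(y_\eps)]=g(f(x))\in Z$. This gives (i) and (iii).

For (ii), let $\mathcal A$ be the real algebra of nets of functions on $W_\eps$
generated by the components of the nets $(\partial^\alpha u_\eps)$ and
$((\partial^\beta v_\eps)\circ u_\eps)$, where $\alpha\in\N^n$, $\beta\in\N^d$.
By the product rule and the chain rule
\[
\partial_i\bigl((\partial^\beta v_\eps)\circ u_\eps\bigr)
=\sum_{j=1}^d\bigl((\partial_j\partial^\beta v_\eps)\circ u_\eps\bigr)\,
\partial_iu_\eps^j,
\]
$\mathcal A$ is closed under partial derivatives. It therefore contains the
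components of all derivatives of $(v_\eps\circ u_\eps)$. The generators take
moderate values along $(x_\eps)$, by (ii) for $(u_\eps)$ at $(x_\eps)$ and for
$(v_\eps)$ at $(y_\eps)$. Hence so does every element of $\mathcal A$, which
gives (ii). Thus $g\circ f$ is the GSF defined by $(v_\eps\circ u_\eps)$.
\end{proof}

\end{document}
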